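# ∞-categories for which Verdier duality holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki characterized the finite posets for which Verdier duality holds. We solve the same problem for all small ∞-categories, with no finiteness or stratification hypothesis. Duality holds exactly when the category is layered with finitely many strata, and its strata and links satisfy a relative form of Poincaré duality. We also determine when an arbitrary trace, in place of global sections, gives a duality, and which categories admit such a trace over the integers.

## 1. Introduction

Let $K$ be a small ∞-category and $R$ a nonzero commutative ring spectrum. Give $\mathcal A=\mathrm{Fun}(K,\mathrm{Mod}_R)$ the pointwise tensor product, and put $h_x=R[\mathrm{Map}(x,-)]$.

A *trace* is a colimit-preserving $R$-linear functor $\lambda\colon\mathcal A\to\mathrm{Mod}_R$. Evaluation on the $h_x$ identifies the ∞-category of traces with $\mathrm{Fun}(K^{\mathrm{op}},\mathrm{Mod}_R)$. So $F\mapsto\lambda(-\otimes F)$ defines a functor
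$$D\colon \mathrm{Fun}(K,\mathrm{Mod}_R)\to\mathrm{Fun}(K^{\mathrm{op}},\mathrm{Mod}_R),\qquad DF(x)=\lambda(h_x\otimes F).$$
Call $\lambda$ *Frobenius* if $D$ is an equivalence. Following Aoki [A], call $K$ *Verdier over $R$* if $\Gamma=\lim_K$ preserves colimits and is Frobenius.

### Previous results

* Extending work of Schneider [Sc] and Curry [C], Aoki proved that a **finite poset** $P$ is Verdier over the sphere spectrum $\mathbb S$ if and only if every $P_{<p}$ is Gorenstein\* [A, Theorem A]. This means that, after adjoining a least element, every open interval has the homology of a sphere. For certain locally finite posets he proved sufficiency, using compactly supported sections [A, Theorem C].
* Sancho de Salas and Torres Sancho [ST] treat the contravariant counterpart over $\mathbb Z$, namely canonical complexes on finite posets. They characterize local existence, and global existence when there is a least or greatest element. Sancho de Salas [Sa] develops the corresponding notion of properness, again for finite posets.
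* For finitely dominated ∞-groupoids, Klein's theorem on dualizing spectra [Kl] shows that the Verdier property is Poincaré duality. Bianchi, Hilman, Kirstein and Kremer [BHKK] extend Poincaré duality to ∞-categories. Their condition, that the classifying system be an invertible local system, differs from ours, which allows singularities.
* Volpe [V], with a strategy also outlined in [AMR], proves sheaf–cosheaf duality for constructible sheaves on conically smooth stratified spaces. This is a geometric sufficient condition.

To my knowledge, no necessary and sufficient condition was known for general ∞-categories, or even for finite ordinary categories.

### Statement of the results

Call $K$ *layered* if every endomorphism is invertible. The components of its maximal subgroupoid, called *strata*, then form a poset. Write $[x]$ for the stratum of $x$. A layered $K$ is *locally finite* if only finitely many strata lie above any given one.

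For a stratum $Y>[x]$, let $M(x,Y)$ be the space of morphisms from $x$ to a varying object of $Y$. Let $\partial M(x,Y)$ be the classifying space of the ∞-category of diagrams $x\to z\to y$ with $x$ fixed, $y\in Y$, and neither arrow invertible. Composition and target give the *link pair*
$$\partial M(x,Y)\to M(x,Y)\to Y .$$

**Definition.** A pair $\partial M\to M$ over a connected space $Y$ is *Poincaré over $Y$* if $M$ has finitely many components and the following holds for each component $M_0$, with preimage $\partial M_0$. There are an infinite cyclic local system $\mathbb Z^w$ on $M_0$ and a class in some $H_n(M_0,\partial M_0;\mathbb Z^w)$ whose cap products
$$H^i(M_0,\partial M_0;L)\to H_{n-i}(M_0;L\otimes\mathbb Z^w),\qquad H^i(M_0;L)\to H_{n-i}(M_0,\partial M_0;L\otimes\mathbb Z^w)$$
are isomorphisms for all $i$ and all $\mathbb Z[\pi_1Y]$-modules $L$.

We say $K$ *has Poincaré links* if it is layered and locally finite, and every link pair is Poincaré over its stratum.

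Let $K^\triangleleft$ be $K$ with an initial object $\bot$ adjoined. Its additional link pairs have the form $(Y,\partial Y)$, where $\partial Y=\partial M(\bot,Y)$.

**Theorem A.** *For any small ∞-category $K$, the following are equivalent.*

1. *$K$ is Verdier over $\mathbb S$.*
2. *$K$ is Verdier over $\mathbb Z$.*
3. *$K^\triangleleft$ has Poincaré links. That is, $K$ is layered with finitely many strata, and all the pairs $(Y,\partial Y)$ and $(M(x,Y),\partial M(x,Y))$ are Poincaré over $Y$.*

For a poset, $M$ and $Y$ are points and $\partial M$ is the realization of an open interval. The pair is then Poincaré exactly when $\partial M$ has the homology of a sphere. This recovers Aoki's characterization.

The theorem rests on two new facts. The first is that duality forces a stratification to exist.

**Theorem B.** *If $\mathrm{Fun}(K,\mathrm{Mod}_R)$ has a Frobenius trace for some $R\ne0$, then $K$ is layered and locally finite.*

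The second explains why condition (3) needs no compatibility between the dimensions or fundamental classes of different pairs. Let $S_x$ be the extension by zero of $h_x|_{[x]}$. Suppose $R=\mathbb Z$ and $K$ has Poincaré links. In §5 we attach to each $f\colon x\to y$ an integer $d(f)$ and a map $t_f\colon S_x\to\Sigma^{d(f)}S_y$, canonical up to sign. For noninvertible $f$, it is the Poincaré dual of the point $f$.

**Theorem C.** *If $K$ has Poincaré links, then $d(gf)=d(g)+d(f)$ and $t_gt_f=\pm t_{gf}$ for all composable $f,g$.*

These results also settle the problem for arbitrary traces.

**Theorem D.** *Let $K$ be any small ∞-category.*

1. *A trace $\lambda$ over $\mathbb Z$ is Frobenius if and only if $K$ has Poincaré links, each $\lambda(S_x)$ is a shift of $\mathbb Z$, and each $\lambda(t_f)$ is an equivalence.*
2. *A trace $\lambda$ over $\mathbb S$ is Frobenius if and only if its base change to $\mathbb Z$ is Frobenius and each $\lambda(S_x)$ is bounded below.*
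3. *A Frobenius trace over $\mathbb Z$ exists if and only if $K$ has Poincaré links, every $t_f$ has infinite order, and the classes*
$$[d]\in H^1(\mathrm{Ho}K;\mathbb Z),\qquad[\varepsilon]\in H^2(\mathrm{Ho}K;\{\pm1\})$$
*vanish. Here $t_gt_f=\varepsilon(g,f)\,t_{gf}$.*

Throughout, $\mathrm{Hom}$ denotes the mapping $R$-module and grading is homological. Shifts are suppressed in compositions.

## 2. Duality forces a stratification

*Proof of Theorem B.* The evaluation traces $\mathrm{ev}_x$ correspond to the presheaves $h^x=R[\mathrm{Map}(-,x)]$. Hence the objects $\delta_x=D^{-1}(\mathrm{ev}_x)$ are compact generators of $\mathcal A$. Fix $x$ and write $\delta=\delta_x$.

For $X\colon K\to\mathrm{Set}$, write $X\otimes\delta$ for $R[X]\otimes\delta$. The trace $D(X\otimes\delta)$ is
$$G\mapsto(G\otimes R[X])(x)=\bigoplus_{a\in X(x)}G(x).$$
The inclusion of the summand $a$ therefore comes from a map $\rho_a\colon\delta\to X\otimes\delta$. Applying $D$ verifies the following in the homotopy category.

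* (a) The $\rho_a$ together give an equivalence $\bigoplus_{a\in X(x)}\delta\to X\otimes\delta$.
* (b) For $\phi\colon X\to X'$ we have $(\phi\otimes\delta)\rho_a=\rho_{\phi(a)}$. For $X=*$ the map $\rho_*$ is the identity.
* (c) For $a\in X(x)$ and $b\in X'(x)$ we have $(X\otimes\rho_b)\rho_a=\rho_{(a,b)}$.

Take $X=\pi_0\mathrm{Map}(x,-)$. On $V(y)=\pi_*\delta(y)$, write
$$\rho_{\mathrm{id}}(v)=\sum_{f\in\pi_0\mathrm{Map}(x,y)}f\otimes p_f(v).$$
Applying (b) to $X\to *$ gives $\sum_fp_f(v)=v$. Applying (b) to the diagonal and comparing with (c) shows that the $p_f$ are orthogonal idempotents. Thus $V(y)=\bigoplus_fV_f$, where $V_f$ is the image of $p_f$. Since $\rho_{\mathrm{id}}$ is natural in $y$, we have $g_*V_f\subseteq V_{gf}$.

Now let $X$ be arbitrary. By (b) and Yoneda's lemma, $\rho_a(v)=f_*a\otimes v$ for $v\in V_f$. So the isomorphism induced by (a) at $y$ is the direct sum over $f$ of the maps
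$$\mathbb Z[X(x)]\otimes V_f\xrightarrow{f_*\otimes1}\mathbb Z[X(y)]\otimes V_f.$$
If $V_f\neq0$, it follows that $X(f)$ is bijective for every $X$. Then $f$ is invertible, by Yoneda's lemma in $\mathrm{Ho}K$. We conclude:

**(2.1)** *$\delta_x$ vanishes outside the equivalence class of $x$, and every noninvertible morphism acts as zero on $\pi_*\delta_x$.*

Consider the $F\in\mathcal A$ with the following two properties:

* $F$ vanishes outside finitely many equivalence classes;
* for some $n$, every composite of $n$ noninvertible morphisms acts as zero on $\pi_*F$.

They form a thick subcategory, because the bounds $n$ add in cofiber sequences, as in the usual ghost lemma. This subcategory contains all $\delta_x$, hence all compact objects, hence $h_x$.

But every $f\colon x\to y$ acts nontrivially on $\pi_0h_x$, since it sends $[\mathrm{id}]$ to $[f]\neq0$. Applied to the powers of an endomorphism of $x$, this shows that the endomorphism is invertible. The support condition on $h_x$ gives local finiteness. ∎

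## 3. Poincaré pairs over a space

The arguments in this section are standard in the theory of Poincaré spaces; compare [W, Kl, BHKK].

**Lemma 3.1.** *Let $\Lambda\to\Lambda'$ be a map of connective ring spectra that is bijective on $\pi_0$. Let $N$ be a bounded-below $\Lambda$-module. If $\Lambda'\otimes_\Lambda N$ is zero, or compact, then so is $N$.*

*Proof.* We may assume $\Lambda'=\pi_0\Lambda$. Base change preserves the lowest homotopy group, which proves the first claim.

For the second, represent $\Lambda'\otimes_\Lambda N$ by a complex $P_b\to\dots\to P_a$ of finitely generated projectives. Lift $P_a$ to a finitely generated projective $\Lambda$-module $P$. Realize the surjection $P_a\to\pi_aN$ by a map $\Sigma^aP\to N$. The base change of its cofiber is represented by a shorter complex, so induction applies. ∎

Local systems on a connected space $Y$ are modules over $\Lambda=R[\Omega Y]$. Let $\Lambda_y=R[\mathrm{Map}_Y(y,-)]$ be the free one at $y$. For $\partial M\to M\xrightarrow{q}Y$, define local systems using homotopy fibers:
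$$W(y)=R[M_y],\qquad \partial W(y)=R[\partial M_y],\qquad Q=W/\partial W.$$
Then $C^*(M,\partial M;L)=\mathrm{Hom}(Q,L)$ and $C_*(M,\partial M;L)=C_*(Y;Q\otimes L)$, and similarly for $M$ and $\partial M$.

Let $\mu$ be an invertible local system on $M$, and let $c\in\pi_0C_*(M,\partial M;\mu)$. Cap product with $c$ gives a map of fiber sequences
$$\begin{array}{ccccc}
\Sigma^{-1}C^*(\partial M;L)&\to&C^*(M,\partial M;L)&\to&C^*(M;L)\\
\downarrow\cap_0&&\downarrow\cap_1&&\downarrow\cap_2\\
C_*(\partial M;L\otimes\mu)&\to&C_*(M;L\otimes\mu)&\to&C_*(M,\partial M;L\otimes\mu).
\end{array}\tag{3.1}$$
It is natural in local systems $L$ on $M$. The map $\cap_0$ is, up to sign, cap product with $\partial c$, and it is natural in local systems on $\partial M$.

For $R=\mathbb Z$, the system $\mu$ has the form $\Sigma^{-n}\mathbb Z^w$ on each component. We call $(\mu,c)$ a *fundamental class* if it satisfies the definition in §1. In the next lemma, $L$ ranges over all local systems of complexes on $Y$.

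**Lemma 3.2.** *Let $R=\mathbb Z$.*

*(a) Suppose $\cap_1$ is an equivalence for all $L$. Then every class in $\pi_0C_*(M,\partial M;L)$ equals $\sigma_*c$ for some map $\sigma\colon\mu\to q^*L$. If moreover $\mu$ is pulled back from $Y$, the pair is Poincaré over $Y$ with fundamental class $(\mu,c)$.*

*(b) Suppose the pair is Poincaré over $Y$ with fundamental class $(\mu,c)$. Then $W$ and $Q$ are compact, and $\cap_0,\cap_1,\cap_2$ are equivalences for all $L$.*

*Proof.* (a) Put $N=q_!\mu$. The relative diagonal carries $c$ to a class $\eta\in\pi_0C_*(Y;Q\otimes N)$. Its two slant products are
$$\mathrm{Hom}(Q,L)\to C_*(Y;L\otimes N),\qquad\mathrm{Hom}(N,L)\to C_*(Y;Q\otimes L).$$
The first is $\cap_1$. The second is $\sigma\mapsto\sigma_*c$, which is $\cap_2$ with coefficients $q^*L\otimes\mu^{-1}$.

Since the first is an equivalence, $Q$ is compact and $\eta$ identifies $N$ with its $\Lambda$-dual. By biduality, $N$ is compact and the second map is an equivalence.

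If $\mu$ comes from $Y$, this shows that $\cap_2$ is an equivalence for all $L$. Also $W=N\otimes\mu^{-1}$ is compact, so $H_0(M)$ is finitely generated.

(b) Put $\pi=\pi_1Y$. We use Brown's criterion [B]: a nonnegative complex $C$ of projective modules is perfect if the functors $H^i(C;-)$ commute with filtered colimits and vanish for large $i$. By duality, it applies to $\mathbb Z\pi\otimes_\Lambda Q$ and $\mathbb Z\pi\otimes_\Lambda W$. So $Q$ and $W$ are compact by Lemma 3.1.

The cofiber of $\cap_1$ therefore has the form $L\mapsto N'\otimes_\Lambda L$, with $N'$ bounded below. It vanishes at $L=\mathbb Z\pi$, so $N'=0$ by Lemma 3.1. The same argument treats $\cap_2$, and (3.1) then treats $\cap_0$. ∎

## 4. Duality as a family of cap products

In this section $K$ is layered and locally finite, and $R$ is arbitrary.

For a convex set $J$ of strata, let $F_J$ be the restriction of $F$ to $J$, extended by zero. It maps to $F$ if $J$ is upward closed, and it receives a map from $F$ if $J$ is downward closed. Write $e_Y$ for extension by zero from a stratum $Y$, so that $S_y=e_Y\Lambda_y$ for $y\in Y$.

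A functor supported on finitely many strata has a finite filtration with quotients of the form $e_YL$. This applies to each $h_x$. Hence the $S_x$ generate $\mathcal A$ under colimits and shifts.

Let $A$ be a functor from $K$ to spaces, and let $A'$ be the left Kan extension of its restriction to $K_{<Y}$. Restricting $A'\to A$ to $Y$ gives a pair $\partial M\to M$ over $Y$. On $K_{\le Y}$ there is a cofiber sequence $R[A']\to R[A]\to e_YQ$. Also $\mathrm{Hom}(R[A'],e_YL)=0$ by adjunction. Hence
$$\mathrm{Hom}(R[A],e_YL)=C^*(M,\partial M;L).\tag{4.1}$$
The cofiber sequence $e_YW\to R[A]_{\le Y}\to R[A]_{<Y}$ then gives
$$\mathrm{Hom}(R[A]_{<Y},e_YL)=\Sigma^{-1}C^*(\partial M;L).\tag{4.2}$$
The natural map from (4.2) to (4.1) is the coboundary.

Let $A_x\subseteq\mathrm{Map}(x,-)$ consist of the noninvertible morphisms. For $Y>[x]$, its associated pair is the link pair. The cofiber sequence $R[A_x]\to h_x\to S_x$ gives a map
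$$\gamma\colon S_x\to\Sigma R[A_x]\to\Sigma e_YQ.$$
By (4.1), composition with $\gamma$ identifies
$$\mathrm{Hom}(S_x,e_YL)=\Sigma^{-1}C^*(M(x,Y),\partial M(x,Y);L).\tag{4.3}$$
For $Y=[x]$ the left side is $L(x)$, and for $Y\not\ge[x]$ it is zero.

Given a trace $\lambda$, put $\nu(x)=\lambda(S_x)$. These objects form a local system $\nu_Y$ on each stratum $Y\simeq Y^{\mathrm{op}}$, and $\lambda(e_YL)=C_*(Y;L\otimes\nu_Y)$. If they are all invertible, then $\lambda(\gamma)$ is a class
$$c^\lambda\in\pi_0C_*(M(x,Y),\partial M(x,Y);\mu^\lambda),\qquad\mu^\lambda=\Sigma\nu_Y\otimes\nu(x)^{-1}.$$

**Proposition 4.1.** *A trace $\lambda$ is Frobenius if and only if every $\nu(x)$ is invertible and, for every link pair, the cap product $\cap_1$ with $c^\lambda$ is an equivalence for all local systems $L$ on $Y$.*

*Proof.* Let $\Delta\colon S_x\to h_x\otimes S_x$ be induced by the diagonal. The map $\lambda(\Delta)\colon\nu(x)\to DS_x(x)$ induces an equivalence
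$$h^x\otimes\nu(x)\simeq DS_x.\tag{4.4}$$
Indeed, at an object $w$ it is obtained by applying $\lambda$ to the shear map
$$R[\mathrm{Map}(w,x)]\otimes S_x\to h_w\otimes S_x,\qquad(f,a)\mapsto(af,a).$$
This is an equivalence because $a$ ranges over invertible morphisms.

Under (4.4), the map $\mathrm{Hom}(S_x,F)\to\mathrm{Hom}(DS_x,DF)$ becomes
$$\theta\colon\mathrm{Hom}(S_x,F)\to\mathrm{Hom}(\nu(x),\lambda(h_x\otimes F)),\qquad\phi\mapsto\lambda((h_x\otimes\phi)\Delta).$$
Both sides depend only on $F_{\ge[x]}$. By local finiteness, $\theta$ is an equivalence for all $F$ if and only if it is one for all $F=e_YL$ with $Y\ge[x]$. There are two cases.

* Let $Y=[x]$. A shear map identifies $h_x\otimes e_YL$ with $L(x)\otimes S_x$, and $\theta$ becomes the unit $L(x)\to\mathrm{Hom}(\nu(x),L(x)\otimes\nu(x))$.
* Let $Y>[x]$, and suppose all the $\nu$ are invertible. The maps $A_x'\to A_x\to\mathrm{Map}(x,-)$ are maps over $\mathrm{Map}(x,-)$. So $\gamma$ intertwines $\Delta$ with the relative diagonal $Q\to W\otimes Q$. Under (4.3), $\theta$ is therefore the desuspension of $\cap_1$ for the class $c^\lambda$.

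Thus the stated conditions make $D$ fully faithful, since the $S_x$ generate. By (4.4) its image contains generators, so $D$ is an equivalence.

Conversely, suppose $D$ is an equivalence. By the second case, it suffices to show that each $\nu(x)$ is invertible. The first case, with $L$ constant, shows that $-\otimes\nu(x)$ is fully faithful on $\mathrm{Mod}_R$. By (2.1), its image contains
$$\delta_x(x)\otimes\nu(x)=D\delta_x(x)=R[\mathrm{Map}(x,x)].$$
The image is closed under retracts, so it contains $R$. Hence $\nu(x)$ is invertible. ∎

## 5. Fundamental classes are automatically compatible

In this section $R=\mathbb Z$ and $K$ has Poincaré links. Choose a fundamental class $(\mu,c)$ for each link pair, independently of the others.

### 5.1. The maps $t_f$

Let $y\in Y>[x]$. The fiber of $M(x,Y)$ over $y$ is $\mathrm{Map}(x,y)$. So the pullback of $\Lambda_y$ to $M(x,Y)$ splits as a sum over the components $\mathrm{Map}(x,y)_f$. By (4.3) and Lemma 3.2(b),
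$$\mathrm{Hom}(S_x,S_y)=\bigoplus_{f\in\pi_0\mathrm{Map}(x,y)}E_f,\qquad E_f\simeq\Sigma^{-1}C_*(\mathrm{Map}(x,y)_f;\mu).$$
The splitting comes from the coefficients, so it does not depend on $(\mu,c)$.

If $\mu=\Sigma^{-n}\mathbb Z^w$ near $f$, put $d(f)=n+1$. The lowest nonzero homotopy group of $E_f$ lies in degree $-d(f)$. It equals $H_0(\mathrm{Map}(x,y)_f;\mathbb Z^w)$, which is $\mathbb Z$ or $\mathbb Z/2$, generated by the class of a point. Let $t_f$ be a generator.

For $[x]=[y]$, inversion identifies $\mathrm{Hom}(S_x,S_y)=\Lambda_y(x)$ with $C_*(\mathrm{Map}(x,y))$. Define $E_f$ by components as before, and put $d(f)=0$. Here $t_f$ is, up to sign, the equivalence induced by $f$.

### 5.2. Discrete covers

Let $j\colon U\to K$ be the left fibration classified by a functor $X\colon K\to\mathrm{Set}$. Then $U$ is layered, and $p\colon\tilde Y=j^{-1}Y\to Y$ is a covering space for each stratum $Y$.

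Left Kan extension $j_!$ is the sum over the fibers. For $v$ over $y$ we have $j_!S_v=S_y$. The unit map is the inclusion of $S_v$ into $j^*S_y=\bigoplus_{jv'=y}S_{v'}$. Therefore $j_!$ identifies $\mathrm{Hom}(F,S_v)$ with a direct summand of $\mathrm{Hom}(j_!F,S_y)$.

We need to know which summand this is. Given $A\to X$, let $\tilde A(w,\alpha)$ be the fiber of $A(w)$ over $\alpha\in X(w)$, so that $j_!\tilde A=A$. The derivation of (4.1) and (4.2) applies on $U$, with $Y$ and $K_{<Y}$ replaced by their preimages. The functor $j_!$ carries it to the derivation for $A$, because $j_!$ commutes with the truncations and left Kan extensions involved. The pair for $\tilde A$ is thus the pair for $A$, with its map to $Y$ lifted to $\tilde Y$. Hence:

**(5.1)** *For $F=\mathbb Z[\tilde A]$ or $\mathbb Z[\tilde A]_{<Y}$, the summand $\mathrm{Hom}(F,S_v)$ is obtained from (4.1) or (4.2) by replacing the coefficients $p^*\Lambda_y$ with their summand $\Lambda_v$.*

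An object $u$ over $x$ determines a map $A_x\to X$, and then $\tilde A_x=A_u$. So (5.1) gives
$$\mathrm{Hom}(S_u,S_v)=\bigoplus_{f\in\pi_0\mathrm{Map}_U(u,v)}E_f.\tag{5.2}$$
For $[x]=[y]$ this formula is immediate. We use the same names for morphisms of $U$ and their images in $K$, and likewise for the maps $t_f$.

### 5.3. Proof of Theorem C

Let $x\xrightarrow{f}z\xrightarrow{g}y$.

**Invertible arrows.** Take $X=\pi_0\mathrm{Map}(x,-)$. By (5.2), the three mapping complexes between the objects $(x,\mathrm{id})$, $(z,f)$ and $(y,gf)$ can be computed in terms of the $E$'s. If $f$ is invertible, composition with $t_f$ is an equivalence $E_g\to E_{gf}$. If $g$ is invertible, composition with $t_g$ is an equivalence $E_f\to E_{gf}$. The theorem follows in both cases.

Now assume neither arrow is invertible, and put $Y=[y]$. We induct on the number of strata strictly between $[x]$ and $Y$. So the theorem is known for composites $x\to w\to w'$ and $w\to w'\to y$, whenever $w,w'$ lie in these intermediate strata.

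**Step 1: choose a cover.** Let $A$ be the left Kan extension of $A_x|_{K_{<Y}}$, and take $X=\pi_0A$. The objects of $U$ over $K_{<Y}$ are the pairs $u=(w,a)$, with $w$ intermediate and $a\in\pi_0\mathrm{Map}(x,w)$. Call this full subcategory $U_0$.

The space $A(y)$ is the fiber of $\partial M(x,Y)$ over $y$. Its components are the classes of factorizations $x\xrightarrow{a}w\xrightarrow{g'}y$ under the relation generated by
$$(a,g''k)\sim(ka,g'').$$
Let $\kappa$ be the component of $(f,g)$, and put $v=(y,\kappa)\in U$. The morphisms $(w,a)\to v$ in $\mathrm{Ho}\,U$ are the $g'$ with $(a,g')\in\kappa$. By induction, the generating relation preserves $d(a)+d(g')$. So this sum has the constant value $m=d(f)+d(g)$ on $\kappa$.

Define objects on $U$ by
$$B=\Sigma\,\mathbb Z[\tilde A]_{<Y},\qquad T_u=\Sigma^{d(a)}S_u\quad(u=(w,a)\in U_0),\qquad G=\Sigma^mS_v.$$
Let $b$ be the composite $S_x\to\Sigma\mathbb Z[A_x]\to\Sigma\mathbb Z[A_x]_{<Y}=j_!B$.

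**Step 2: maps out of $B$.** For $u=(w,a)\in U_0$, statement (5.1) shows that $\phi\mapsto j_!\phi\circ b$ identifies $\mathrm{Hom}(B,S_u)$ with $E_a$. Hence $\mathrm{Hom}(B,T_u)$ is connective. Its $\pi_0$ is generated by the element $s_u$ corresponding to $t_a$. By induction,
$$t_ks_u=\pm s_{u'}\qquad\text{for }k\colon u\to u'\text{ in }U_0.\tag{5.3}$$

For $v$, statement (5.1) gives
$$\mathrm{Hom}(B,S_v)=\Sigma^{-2}C^*(\partial M(x,Y);\Lambda_v)\simeq\Sigma^{-1}C_*(\kappa;\mu).$$
The last map is $\cap_0$. It is an equivalence by Lemma 3.2(b), because $\Lambda_v$ is a summand of a system pulled back from $Y$. By (3.1), the map $\phi\mapsto j_!\phi\circ b$ corresponds to the map on chains induced by $\kappa\to\mathrm{Map}(x,y)_{gf}$. Since $\kappa$ is connected, we obtain:

**(5.4)** *The lowest nonzero homotopy group of $\mathrm{Hom}(B,S_v)$ lies in degree $-d(gf)$. It is $\mathbb Z$ or $\mathbb Z/2$, and each generator maps to $\pm t_{gf}$.*

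**Step 3: a second computation of this group.** The strata of $U_0$ over an intermediate stratum $V$ correspond to the components of $M(x,V)$. So $U_0$ has finitely many strata. Choose representatives, including $(z,f)$, and let $T$ be the sum of the corresponding $T_u$.

The object $B$ lies in the thick subcategory generated by $T$. By the finite filtration, it suffices to check that each $B|_{\tilde V}$ is compact. Up to a shift, this restriction corepresents $L\mapsto C^*(M(x,V);L)$. For a covering $p$, the system $L$ is naturally a retract of $p^*p_!L$. So this functor preserves sums, by the compactness of $W$ in Lemma 3.2(b).

It follows that composition is an equivalence
$$\mathrm{Hom}(T,G)\otimes_{\mathrm{End}(T)}\mathrm{Hom}(B,T)\xrightarrow{\ \simeq\ }\mathrm{Hom}(B,G),$$
since this holds with $T$ in place of $B$.

All three terms on the left are connective. For $\mathrm{Hom}(B,T)$ this is Step 2. For the other two it follows from (5.2), the inductive additivity of $d$, and the definition of $m$. Hence $\mathrm{Hom}(B,G)$ is connective, and
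$$\pi_0\mathrm{Hom}(B,G)=\pi_0\mathrm{Hom}(T,G)\otimes_{\pi_0\mathrm{End}(T)}\pi_0\mathrm{Hom}(B,T).$$
The three groups on the right are direct sums of copies of $\mathbb Z$ or $\mathbb Z/2$. Their generators are the $t_{g'}$, the $t_k$ and the $s_u$, respectively.

The tensor product is thus generated by the elements $t_{g'}\otimes s_u$ with $g'\colon u\to v$. These all agree up to sign, by (5.3), the inductive relation $t_{g''}t_k=\pm t_{g''k}$, and the connectedness of $\kappa$.

The tensor product is also nonzero. Send $(t_{g'},s_u)$ to $1\in\mathbb Z/2$ if $u$ is the source of $g'$, and to $0$ otherwise. The same two relations show that this pairing is balanced.

So the lowest nonzero homotopy group of $\mathrm{Hom}(B,S_v)$ lies in degree $-m$ and is generated by $t_gs_{(z,f)}$. This element maps to $t_gt_f$. Comparing with (5.4) gives $m=d(gf)$ and $t_gt_f=\pm t_{gf}$. ∎

## 6. Proofs of Theorems D and A

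*Proof of Theorem D(1).* Suppose $K$ has Poincaré links and all $\nu(x)$ are invertible. Fix a link pair with fundamental class $(\mu,c)$. By Lemma 3.2, $c^\lambda=\sigma_*c$ for some map $\sigma\colon\mu\to\mu^\lambda$ of local systems on $M(x,Y)$. Hence
$$\psi\cap c^\lambda=\sigma_*(\psi\cap c).\tag{6.1}$$

Under (4.3), $t_f$ corresponds to a class $\psi$ for which $\psi\cap c$ is the class of the point $f$. The map $\lambda(t_f)$ is the Kronecker pairing of $\psi$ with $c^\lambda$. Equivalently, it is the image of $\psi\cap c^\lambda$ under the augmentation $C_*(\mathrm{Map}(x,y);\mu^\lambda)\to\mu^\lambda(y)$. By (6.1), this is the image of a generator under $\sigma(f)$. Thus $\lambda(t_f)$ is an equivalence if and only if $\sigma$ is an equivalence at $f$.

If all $\lambda(t_f)$ are equivalences, then so is $\sigma$. By (6.1), Lemma 3.2(b) and Proposition 4.1, $\lambda$ is Frobenius.

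Conversely, let $\lambda$ be Frobenius. By Theorem B, Proposition 4.1 and Lemma 3.2(a), the $\nu(x)$ are invertible and $K$ has Poincaré links with fundamental classes $(\mu^\lambda,c^\lambda)$. With these classes we may take $\sigma=\mathrm{id}$. So every $\lambda(t_f)$ is an equivalence. ∎

*Proof of Theorem D(2).* Necessity follows from base change and Proposition 4.1.

For sufficiency, $K$ has Poincaré links by D(1). Each $\nu(x)$ is bounded below and has the homology of a sphere, so it is a shift of $\mathbb S$. For each link pair, $Q$ is compact over $\mathbb S[\Omega Y]$, by Lemmas 3.2(b) and 3.1.

So $\cap_1$ is a transformation between colimit-preserving functors of $L$. At the generator $\Lambda_y$, it is a map of bounded-below spectra that becomes an equivalence after tensoring with $\mathbb Z$. It is therefore an equivalence, and Proposition 4.1 applies. ∎

*Proof of Theorem D(3).* Let $\lambda$ be Frobenius. Choose equivalences $\lambda(S_x)\simeq\Sigma^{-r(x)}\mathbb Z$. By D(1), $d(f)=r(y)-r(x)$ for $f\colon x\to y$, and $t_f$ has infinite order. Normalize the signs by $\lambda(t_f)=1$. Theorem C then gives $t_gt_f=t_{gf}$, so both classes vanish.

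Conversely, choose $r$ with $d(f)=r(y)-r(x)$, and signs with $t_gt_f=t_{gf}$. The generators $T_x=\Sigma^{r(x)}S_x$ are compact, by (4.3), Lemma 3.2(b) and local finiteness. They span a connective dg category $\mathcal E$ with $H_0\mathcal E=\mathbb Z[\mathrm{Ho}K]$.

By Morita theory [Ke], traces correspond by restriction to $\mathbb Z$-linear functors $\mathcal E\to\mathrm{Mod}_{\mathbb Z}$. Take the composite of $\mathcal E\to\mathbb Z[\mathrm{Ho}K]$ with the constant representation $\mathbb Z$. The resulting trace has $\lambda(T_x)=\mathbb Z$ and $\lambda(t_f)=1$. It is Frobenius by D(1). ∎

*Proof of Theorem A.* If $\Gamma$ preserves colimits over $\mathbb S$, its base change is $\Gamma$ over $\mathbb Z$, because limits of modules are computed on underlying spectra. This gives (1)⇒(2).

For layered $K$, formula (4.1) with $A=*$ reads
$$\Gamma(e_YL)=C^*(Y,\partial Y;L).\tag{6.2}$$

(2)⇒(3). By D(1), $K$ has Poincaré links. The constant functor is compact, so by §2 there are finitely many strata.

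By (6.2), there is a natural equivalence $C^*(Y,\partial Y;L)\simeq C_*(Y;L\otimes\nu_Y)$, with $\nu_Y$ invertible. By Yoneda's lemma, it is cap product with the image of $\mathrm{id}_Q$ in $\pi_0C_*(Y,\partial Y;\nu_Y)$. Lemma 3.2(a) shows that $(Y,\partial Y)$ is Poincaré over $Y$.

(3)⇒(1). By Lemmas 3.2(b) and 3.1, the module $Q$ of each pair $(Y,\partial Y)$ is compact over $\mathbb S[\Omega Y]$. There are finitely many strata, so (6.2) shows that $\Gamma$ preserves colimits over $\mathbb S$. It also shows that each $\Gamma(S_y)$ is bounded below. By D(2), it remains to work over $\mathbb Z$.

Extend functors by zero from $K$ to $K^\triangleleft$. This is fully faithful and preserves the $S_x$ and the $t_f$. The cofiber sequence $\mathbb Z[A_\bot]\to h_\bot\to S_\bot$ gives
$$\Gamma(F)=\Sigma\,\mathrm{Hom}(S_\bot,F).$$
Let $i_x\colon\bot\to x$ be the canonical morphism. Since $\mathrm{Map}(\bot,x)$ is contractible, $\Gamma(S_x)=\Sigma E_{i_x}$ is a shift of $\mathbb Z$, generated by $t_{i_x}$.

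For $f\colon x\to y$, Theorem C applied to $K^\triangleleft$ gives $t_ft_{i_x}=\pm t_{i_y}$. So $\Gamma(t_f)$ is an equivalence, and D(1) finishes the proof. ∎

## 7. Examples

**Finite categories.** A finite ordinary category $K$ is Verdier if and only if both of the following hold:

* all endomorphisms are identities;
* for each noninvertible $f$ in $K^\triangleleft$, the category of factorizations of $f$ into two noninvertible arrows has the homology of a sphere.

Indeed, duality for $(Y,\partial Y)$ forces the finite group $\pi_1Y$ to have finite cohomological dimension, so it is trivial. Each $M(x,Y)$ is then a finite set, and Theorem A applies.

**Monoids.** A discrete monoid, viewed as a one-object category, is Verdier if and only if it is a Poincaré duality group.

**Infinite posets.** By Theorem B, finiteness of every $P_{\ge p}$ is necessary for duality with respect to any trace.

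The conditions in Proposition 4.1 involving $Y$ use only functors supported on $K_{\le Y}$. On those functors, Aoki's compactly supported sections agree with $\Gamma$. Hence, under the finiteness assumptions of [A, Theorem C], its Gorenstein\* hypothesis is also necessary.

**The restriction on coefficients is needed.** Let $K_N$ have objects $0<1$, contractible endomorphism spaces, and $\mathrm{Map}(0,1)=N\neq\emptyset$. By Theorem A, $K_N$ is Verdier exactly when $N$ has the homology of a sphere.

We may take $N$ to be the complement of a nontrivial knot. This is an aspherical homology circle whose group contains $\mathbb Z^2$, so it does not satisfy Poincaré duality for all local coefficients. Thus "Poincaré over $Y$" cannot be replaced by Wall's stronger notion.

**Existence of a trace depends on the coefficients.** For $N=\mathbb{CP}^2$, Theorem D(3) gives a Frobenius trace on $K_N$ over $\mathbb Z$. There is none over $\mathbb S$: by Proposition 4.1 it would make the fundamental class of $\mathbb{CP}^2$ stably spherical, which $\mathrm{Sq}^2$ rules out. So the equivalence (1)⇔(2) of Theorem A has no analogue for the existence of arbitrary traces. Theorem D(2) reduces existence over $\mathbb S$ to a lifting problem, which we do not solve in general.
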